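\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cV{{\mathcal V}}
\def\Eq{{\mathcal E}^{\rm quasi}}
\def\e{{\rm e}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Ring of conditions for $\C^{\MakeLowercase{n}}$ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

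\begin{abstract}
Kazarnovskii proved that the quasialgebraic ring of conditions for $\C^n$ is the ring of
tropical varieties in $\R^n$, and that exponential hypersurfaces generate it. We give a short
proof. It does not assume that tropical hypersurfaces generate the tropical ring: this fact
and the non-degeneracy of the intersection pairing come from one formula and a count of
dimensions. Dilations replace generic toric shifts, so the proof needs no intersection theory
in the torus. We also prove the accompanying theorems on intersections of exponential
analytic sets.
\end{abstract}
\maketitle

\section{Exponential sums, their zero sets and models}\label{secModels}

An \emph{exponential sum} (ES) is a function
$$f(z)=\sum_{\lambda\in\Lambda}c_\lambda\e^{\langle z,\lambda\rangle},\qquad z\in\C^n,\quad c_\lambda\in\C\setminus0,$$
with a finite set of exponents $\Lambda$. All our sums are \emph{quasialgebraic}, that is,
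$\Lambda\subset\R^{n*}$. The convex hull of $\Lambda$ is the \emph{Newton polytope} of $f$.
An \emph{exponential analytic set} (EAS) is the zero set of a finite system of ESs. It is always
considered together with that system.

Kazarnovskii \cite{K20,K22} attached a tropical variety in $\R^n$ to every EAS and determined
the ring that these varieties span. This is Theorem~\ref{thmMain} below; for complex exponents
see \cite{K24}. The proof in \cite{K20} rests on the theorem that hypersurfaces generate the
ring of tropical varieties; see \cite{K03,KKE}. The proofs of that theorem known to us pass
through a second model of the ring: the polytope algebra \cite{McM,JY}, the cohomology of toric
varieties \cite{FS}, or piecewise polynomial functions \cite{Br,Est}. In \cite{K20} the same
theorem, the tropical BKK theorem and the ring of polytopes are also needed to show that the
tropicalization of an EAS is well defined.

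We use none of these results. Theorem~\ref{thmMain} is proved in Section~\ref{secQuasi} from
four properties of tropical varieties, and these are derived from the definitions in
Section~\ref{secTrop}. From tropical algebraic geometry the proof takes only the tropicalization
of a subvariety of a torus and its values on hypersurfaces, direct products and preimages.
Sections~\ref{secG}--\ref{secProofs} treat the other theorems of \cite{K20} on EASs and are not
needed for Theorem~\ref{thmMain}. The definitions concerning EASs are those of \cite{K20}.

Let $G$ be a finitely generated subgroup of $\R^{n*}$ that spans this space. Put
$\T_G=\Hom(G,\C\setminus0)$ and $V_G=\Hom(G,\R)$. Then $G$ is the character lattice of the torus
$\T_G$, and also a lattice of linear functions on $V_G$. Define $\omega_G\colon\C^n\to\T_G$
(the \emph{standard winding}), $s_G\colon\R^n\to V_G$ and $\Log\colon\T_G\to V_G$ by
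$$\omega_G(z)(\lambda)=\e^{\langle z,\lambda\rangle},\qquad s_G(x)(\lambda)=\langle x,\lambda\rangle,
\qquad(\Log t)(\lambda)=\log|t(\lambda)|.$$
Distinct exponentials are linearly independent. Hence $\omega_G^*$ identifies the Laurent
polynomials on $\T_G$ with the ESs whose exponents lie in $G$.

\begin{definition}
Suppose that the equations of an EAS $X$ have exponents in $G$. The variety $M_G\subset\T_G$
given by the corresponding Laurent polynomials is the \emph{model} of $X$. Its codimension is the
\emph{algebraic codimension} $\codim_aX$.
\end{definition}

We assume that all models are equidimensional, and we allow the empty variety to have any codimension.

\section{Tropicalization and intersection index}\label{secIndex}

Let $V$ be a Euclidean space and $\Sigma$ a complete fan in $V$, not necessarily rational.
We use the following notation:

\smallskip
$V_K$ is the linear span of a cone $K$;

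$u_{K/\tau}$ is the inner unit normal, in $V_K$, to a facet $\tau$ of $K$;

$h_\Delta(x)=\max_{\lambda\in\Delta}\langle x,\lambda\rangle$ is the support function of a polytope $\Delta\subset V^*$.
\smallskip

A \emph{tropical variety} $F$ of codimension $k$ \emph{carried by} $\Sigma$ is a collection of real
weights $w(K)=w_F(K)$ on the cones of codimension $k$ such that
\begin{equation}\label{eqBal}
\sum_{K\supset\tau}w(K)\,u_{K/\tau}=0\qquad\text{for every $\tau\in\Sigma$ of codimension $k+1$.}
\end{equation}
Subdividing $\Sigma$, with the inherited weights, does not change $F$. These varieties form a
vector space $\cV^k(V)$, and we put $\cV(V)=\bigoplus_k\cV^k(V)$. If $F$ has dimension $0$, then
$\deg F$ denotes the weight of the origin. The direct product $F_1\times F_2$ has the weights
$w(K_1)w(K_2)$.

A \emph{piecewise linear function} $\varphi$ is a function on $V$ that agrees with a linear function
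$\varphi_K$ on each cone $K$ of some complete fan. Its \emph{corner locus} $D\varphi\in\cV^1(V)$
gives each wall the jump of the normal derivative of $\varphi$ as its weight. The map $D$ is linear.

In Section~\ref{secTrop} we recall the product and the pull back of tropical varieties and prove
the following properties.

\smallskip\noindent
[{\bf1}] $\cV(V)$ is a commutative graded $\R$-algebra. The varieties carried by a fixed fan form a subalgebra.

\smallskip\noindent
[{\bf2}] For a linear map $s\colon U\to V$, the pull back $s^*\colon\cV(V)\to\cV(U)$ is a homomorphism
of graded algebras. Moreover $(s\circ r)^*=r^*s^*$, and for $(s_1,s_2)\colon U\to V_1\times V_2$ we have
$(s_1,s_2)^*(F_1\times F_2)=s_1^*F_1\cdot s_2^*F_2$.

\smallskip\noindent
[{\bf3}] $s^*D\varphi=D(\varphi\circ s)$.

\smallskip\noindent
[{\bf4}] Let $\Sigma$ carry $F\in\cV^k(V)$, and let $\varphi$ be linear on the cones of $\Sigma$.
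Then a cone $\tau$ of codimension $k+1$ has weight $\sum_{K\supset\tau}w_F(K)\,\varphi_K(u_{K/\tau})$
in $D\varphi\cdot F$.
\smallskip

Recall the tropicalization $\trop M\in\cV^k(V_G)$ of a variety $M\subset\T_G$ of codimension $k$;
see \cite[Chapter~3]{MS}, \cite{ST}. For $v\in V_G$, keep in each Laurent polynomial vanishing on $M$
the terms whose exponents maximize $v$. These leading parts define a scheme ${\rm in}_vM$. The vectors
$v$ with ${\rm in}_vM\ne\emptyset$ fill a rational fan of pure codimension $k$. For generic $v$ in a
maximal cone $K$, the scheme consists of $m(K)$ cosets of a subtorus, counted with multiplicity.
The weight of $K$ is $m(K)$ times the covolume of the lattice $G\cap V_K^\perp$. We need two standard
consequences of this definition.

\smallskip\noindent
[{\bf A}] If $M$ is given by one Laurent polynomial without multiple factors, with Newton polytope
$\Gamma$, then $\trop M=Dh_\Gamma$.

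\smallskip\noindent
[{\bf B}] $\trop(M_1\times M_2)=\trop M_1\times\trop M_2$. For a surjective homomorphism of tori $\pi$
we have $\trop(\pi^{-1}M)=(d\pi)^*\trop M$.

\begin{definition}
The \emph{tropicalization} of an EAS $X$ is $X^{\trop}=s_G^*\trop M_G\in\cV(\R^n)$.
If $\codim_aX=n$, then $d_w(X)=\deg X^{\trop}$ is the \emph{weak density} of $X$.
If $\sum_i\codim_aX_i=n$, then $I(X_1,\dots,X_k)=\deg\prod_iX_i^{\trop}$ is the \emph{intersection index}.
\end{definition}

\begin{corollary}\label{corIndep}
The variety $X^{\trop}$ is the same for all groups $G$ that contain the exponents of the equations of $X$.
\end{corollary}
\begin{proof}
It suffices to compare two groups $G\subset H$. The restriction $\pi\colon\T_H\to\T_G$ is surjective,
$M_H=\pi^{-1}M_G$, and $s_G=d\pi\circ s_H$. Apply [{\bf B}] and [{\bf2}].
\end{proof}

\begin{corollary}\label{corHyp}
For every polytope $\Delta\subset\R^{n*}$ there is an exponential hypersurface $X$ with Newton polytope
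$\Delta$ and $X^{\trop}=Dh_\Delta$.
\end{corollary}
\begin{proof}
Take the vertices of $\Delta$ as exponents and choose generic coefficients. By Bertini's theorem the
Laurent polynomial has no multiple factors. Its Newton polytope $\Gamma$ satisfies
$h_\Gamma\circ s_G=h_\Delta$. Apply [{\bf A}] and [{\bf3}].
\end{proof}

The next statement is the tropical BKK theorem, with its usual proof. It computes the intersection
index of $n$ such hypersurfaces. The factor $(2\pi)^{-n}$ of \cite[Theorem~1]{K20} appears, in our
normalization, in Theorem~\ref{thmLattices}.

\begin{theorem}\label{thmBKK}
For polytopes in $\R^{n*}$ we have $\deg(Dh_{\Delta_1}\cdots Dh_{\Delta_n})=n!\Vol(\Delta_1,\dots,\Delta_n)$,
where $\Vol$ is the mixed volume.
\end{theorem}
\begin{proof}
Both sides are symmetric and additive in each polytope, so let all $\Delta_i=\Delta$. We claim that in
$(Dh_\Delta)^k$ the cone dual to a $k$-face $\Lambda$ has weight $k!\vol_k\Lambda$. This holds for $k=0$.
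If $\tau$ is dual to a $(k+1)$-face $\Lambda$, then the vectors $u_{K/\tau}$ are the outer unit normals
$u$ to the facets $\Lambda_u$ of $\Lambda$. By [{\bf4}] and induction the weight of $\tau$ is
$k!\sum_uh_\Lambda(u)\vol_k\Lambda_u=(k+1)!\vol_{k+1}\Lambda$.
\end{proof}

\section{Ring of conditions $\Eq$}\label{secQuasi}

\begin{definition}
The \emph{quasialgebraic ring of conditions} $\Eq\subset\cV(\R^n)$ is the set of integer linear
combinations of tropicalizations of EASs.
\end{definition}

\begin{theorem}\label{thmMain}
$\Eq=\Z\oplus\cV^1(\R^n)\oplus\dots\oplus\cV^n(\R^n)$. This ring is generated over $\Z$ by the
tropicalizations of exponential hypersurfaces.
\end{theorem}

This is the equality $\Eq=\cV(\R^n)$ of \cite[Theorem~4]{K20} together with its corollary. We have
only made degree $0$ explicit. The sole nonempty model of codimension $0$ is the whole torus, so in
this degree one gets $\Z$, or all of $\cV^0=\R$ if real coefficients are allowed.

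The proof uses two lemmas. Let $\Sigma$ be a complete simplicial fan in a space $V$ of dimension $N$.
Choose a generator $e$ of each ray. Let $\varphi_e$ be the function that is linear on the cones of
$\Sigma$, equals $1$ at $e$, and vanishes at the other generators. For $\sigma\in\Sigma$ put
$$x_\sigma=\prod_{e\in\sigma}D\varphi_e .$$
By [{\bf1}], this variety has codimension $\dim\sigma$ and is carried by $\Sigma$.

\begin{lemma}\label{lmWeight}
There is $c_\sigma>0$ such that $\deg(x_\sigma\cdot F)=c_\sigma w_F(\sigma)$ for every variety $F$ of
dimension $\dim\sigma$ carried by $\Sigma$.
\end{lemma}
\begin{proof}
This is clear for $\sigma=0$. Otherwise let $e$ be a generator of $\sigma$ and $\tau$ the opposite facet.
The function $\varphi_e$ vanishes on every cone other than $\sigma$ that has $\tau$ as a facet.
By [{\bf4}], the weight of $\tau$ in $D\varphi_e\cdot F$ is $w_F(\sigma)/\dist(e,V_\tau)$. Since
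$x_\sigma\cdot F=x_\tau\cdot(D\varphi_e\cdot F)$, induction on $\dim\sigma$ finishes the proof.
\end{proof}

\begin{lemma}\label{lmSpan}
The varieties $x_\sigma$ with $\dim\sigma=k$ span the space $\mathcal W^k$ of all varieties of
codimension $k$ carried by $\Sigma$.
\end{lemma}
\begin{proof}
Let $\mathcal A^k\subset\mathcal W^k$ be their span. These spaces are finite-dimensional. By
Lemma~\ref{lmWeight}, the pairing $\deg(x\cdot F)$ embeds $\mathcal W^k$ in the dual of
$\mathcal A^{N-k}$. Using this for $k$ and for $N-k$, we get
\[\dim\mathcal W^k\le\dim\mathcal A^{N-k}\le\dim\mathcal W^{N-k}\le\dim\mathcal A^k.\qedhere\]
\end{proof}

Both statements are familiar from the Chow rings of toric varieties and their analogues for irrational
fans \cite{FS,McM,Br}. We have not found this proof of Lemma~\ref{lmSpan} in the literature. It is
close in spirit to the way a decomposition of the diagonal yields generators of a Chow ring \cite{ES}.

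\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $F\in\cV^k(\R^n)$ with $k\ge1$. Subdivide its fan to make it simplicial. By Lemma~\ref{lmSpan},
$F$ is a sum of products $D\varphi_1\cdots D\varphi_k$, because a real coefficient can be absorbed
into $\varphi_1$.

Every piecewise linear function $\varphi$ is a difference of support functions of two polytopes.
Indeed, let $\psi=\sum|\ell|$, where $\ell$ runs over linear equations of the walls of its fan. For
large $C$ both $\varphi+C\psi$ and $C\psi$ are convex. Hence $F$ is an integer combination of
products $Dh_{\Delta_1}\cdots Dh_{\Delta_k}$. By Corollary~\ref{corHyp}, such a product equals
$X_1^{\trop}\cdots X_k^{\trop}$ for some hypersurfaces $X_i=\{f_i=0\}$.

It remains to realize this product by an EAS. Let $G_i$ contain the exponents of $f_i$. The relations
$\sum r_i\lambda_i=0$, with $\lambda_i\in G_i$ not all zero, define countably many proper subspaces of
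$\R^k$. Choose a positive vector $(r_1,\dots,r_k)$ outside them and scale it so that $r_1\cdots r_k=1$.
Replace $f_i(z)$ by $f_i(r_iz)$ and $G_i$ by $r_iG_i$. This multiplies $X_i^{\trop}$ by $r_i$, so the
product does not change. Now the sum $G=G_1+\dots+G_k$ is direct. Therefore $\T_G=\prod\T_{G_i}$,
$s_G=(s_{G_1},\dots,s_{G_k})$, and the model of $X_1\cap\dots\cap X_k$ is the direct product of the
models of the $X_i$. By [{\bf B}] and [{\bf2}],
\[(X_1\cap\dots\cap X_k)^{\trop}=X_1^{\trop}\cdots X_k^{\trop}.\qedhere\]
\end{proof}

\begin{corollary}\label{corNum}
The pairing $\deg(F\cdot F')$ between complementary degrees of $\Eq$ is non-degenerate. Thus two EASs
$X,Y$ of algebraic codimension $k\le n$ have the same tropicalization if and only if $I(X,Z)=I(Y,Z)$
for all EASs $Z$ of algebraic codimension $n-k$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lmWeight}. The varieties $x_\sigma$ lie in $\Eq$ by Theorem~\ref{thmMain}.
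\end{proof}

For any subgroup $G\subset\R^{n*}$, let $S(G)$ be the symmetric $\Z$-algebra of the group of virtual
polytopes with vertices in $G$. The mixed volume is an additive function on its component of degree $n$.
The \emph{ring of polytopes} $\Pol(G)$ is the quotient of $S(G)$ by all elements of degree $>n$ and all
elements $p$ of degree $k\le n$ such that $\Vol(pq)=0$ for every $q\in S(G)$ of degree $n-k$.

\begin{corollary}\label{corPol}
The map $\Delta\mapsto Dh_\Delta$ induces an isomorphism $\Pol(\R^{n*})\to\Eq$.
\end{corollary}
\begin{proof}
The homomorphism $S(\R^{n*})\to\Eq$ is onto by Theorem~\ref{thmMain}. Theorem~\ref{thmBKK} and
Corollary~\ref{corNum} identify its kernel.
\end{proof}

\section{Ring of conditions $\mathcal E_G$}\label{secG}

In Sections~\ref{secG}--\ref{secProofs} the group $G$ of Section~\ref{secModels} is fixed, and all
EASs have exponents in $G$. Let $\mathcal E_G$ be the set of integer combinations of their
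tropicalizations. Dilations are no longer available, so, as in \cite{K20}, we use the theorem on
generic toric shifts; see \cite[Section~2.7]{OP}, \cite[Section~3]{JY}, \cite{KKE}.

\smallskip\noindent
[{\bf C}] For equidimensional $P,Q\subset\T_G$ there is a Laurent polynomial $\Phi\ne0$ such that,
whenever $\Phi(t)\ne0$, the variety $tP\cap Q$ has pure codimension $\codim P+\codim Q$ and
$\trop(tP\cap Q)=\trop P\cdot\trop Q$.

\begin{theorem}\label{thmG}
The group $\mathcal E_G$ is a ring. The map $\Delta\mapsto Dh_\Delta$ induces an isomorphism
$\Pol(G)\otimes\Q\to\mathcal E_G\otimes\Q$. In particular, hypersurfaces generate $\mathcal E_G\otimes\Q$.
\end{theorem}
\begin{proof}
The first claim follows from [{\bf C}] and [{\bf2}].

Take a rational simplicial fan carrying $\trop M_G$, with integer generators $e$. The weight forms
(see Section~\ref{secTrop}) of $\trop M_G$ are rational, and by \eqref{eqProd} so are those of the
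$x_\sigma$. Hence the coefficients given by Lemma~\ref{lmSpan} can be taken rational. Each $\varphi_e$
is a rational multiple of a difference of support functions of lattice polytopes. Applying $s_G^*$,
we get surjectivity.

Polytopes with vertices in $\Q G$ are dense among all polytopes in $\R^{n*}$, and the mixed volume is
continuous and homogeneous. So if $\Vol(pq)=0$ for all $q\in S(G)$ of the complementary degree, then the
same holds for all such $q\in S(\R^{n*})$. Thus $\Pol(G)$ is a subring of $\Pol(\R^{n*})$. By
Corollary~\ref{corPol} our map is well defined and injective.
\end{proof}

\section{Intersections of exponential analytic sets}\label{secInt}

Let $\mathfrak I$ be a finite set of proper subspaces of a Euclidean space. We write $B_{\mathfrak I}$
for the complement of their union, and $B^R_{\mathfrak I}$ for the set of points at distance at least
$R$ from each of them.

\begin{definition}
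Let $Y\subset\C^n$ be a discrete set with multiplicities.

(1) Its \emph{density} $d_n(Y)$ is the limit, as $r\to\infty$, of the number of its points with
$|z|\le r$, divided by the volume of the ball of radius $r$ in $\R^n$.

(2) It is an \emph{$\varepsilon$-perturbation} of a shifted lattice of multiplicity $m$ if the
$\varepsilon$-balls about the points of the shifted lattice cover $Y$ and contain $m$ points of $Y$ each.
\end{definition}

Let $X$ be an EAS of algebraic codimension $n$ with model $M$. Its \emph{toric shift} by $t\in\T_G$ is
$X^t=\{z:\ t\,\omega_G(z)\in M\}$. An isolated point of $X^t$ is counted with the intersection
multiplicity of $M$ and the local branch of the shifted winding. The next two theorems are
\cite[Theorems~5 and~6]{K20}.

\begin{theorem}\label{thmLattices}
There are a finite set $\mathfrak I$ of proper subspaces of $V_G$ and, for each component $B$ of
$B_{\mathfrak I}$, finitely many lattices $\mathcal L_j\subset i\R^n$ of rank $n$ with positive integer
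multiplicities, with the following property. For every small $\varepsilon>0$ there is $R$ such that,
for $\Log t\in B\cap B^R_{\mathfrak I}$,

{\rm(1)} $X^t$ is a union of $\varepsilon$-perturbations of shifted lattices $z_j(t)+\mathcal L_j$,
where $z_j(t)\in\C^n/\mathcal L_j$ depends continuously on $t$;

{\rm(2)} $d_n(X^t)=(2\pi)^{-n}d_w(X)$; in particular, the density does not depend on $B$.
\end{theorem}

\begin{theorem}\label{thmShift}
For EASs $X,Y$ there is an ES $f\ne0$ such that, whenever $f(z)\ne0$, the EAS $(z+X)\cap Y$ is
equidimensional of algebraic codimension $\codim_aX+\codim_aY$ and has tropicalization
$X^{\trop}\cdot Y^{\trop}$. If this codimension is $n$, then its weak density is $I(X,Y)$.
The set $\{f\ne0\}$ contains $B^R_{\mathfrak I}+i\R^n$ for some $R$ and some finite set $\mathfrak I$
of hyperplanes in $\R^n$.
\end{theorem}

\section{Proofs of Theorems \ref{thmLattices} and \ref{thmShift}}\label{secProofs}

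\subsection{Proof of Theorem \ref{thmLattices}}
The idea of comparing $M$ at infinity with cosets of subtori is Kazarnovskii's \cite{K20}, and toric
varieties are used for such theorems in \cite{K24}. In place of his approximation by toric tongues we
apply Rouch\'e's theorem in a tropical compactification. We need the following fact; see \cite{Te,ST}
and \cite[Sections~6.4 and~6.7]{MS}.

\smallskip\noindent
[{\bf D}] Take a sufficiently fine complete unimodular fan carrying $\trop M$, and let $\Sigma$ be its
subfan on the support of $\trop M$. The closure $\overline M$ of $M$ in the toric variety of $\Sigma$ is
compact. It meets the orbit of each maximal cone $K$ in finitely many points, whose intersection
multiplicities add up to $m(K)$.
\smallskip

\textbf{(1)} For a maximal cone $K\in\Sigma$ choose a basis $\nu_1,\dots,\nu_d,\mu_1,\dots,\mu_n$ of $G$
such that $K=\{\nu_i\ge0,\ \mu_j=0\}$. The chart of $K$ is $\C^d\times(\C\setminus0)^n$, with coordinates
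$x_i=t(\nu_i)^{-1}$ and $y_j=t(\mu_j)$. The orbit of $K$ is $\{x=0\}$, and it meets no other such chart.
By compactness, for some $C$ the boxes
$$\Pi_K=\{|x_i|<C,\ C^{-1}<|y_j|<C\}$$
cover $\overline M$. The set $\Log(\Pi_K\cap\T_G)$ lies within a bounded distance of $K$.

\smallskip
\textbf{(2)} Put $L=s_G(\R^n)$. Let $\mathfrak I$ consist of the proper subspaces among the $L+V_\tau$,
$\tau\in\Sigma$. Their union contains the boundary of each cone $K+L$. So a component $B$ either lies in
$K+L$ or misses it. Let $\mathcal K(B)$ be the set of maximal cones with $B\subset K+L$. For these
cones $V_G=V_K\oplus L$, so $\mu_1,\dots,\mu_n$ is a basis of $\R^{n*}$.

Let $v=\Log t\in B\cap B^R_{\mathfrak I}$ with $R$ large. All points $\Log(t\omega_G(z))$ lie in $v+L$.
If $t\omega_G(z)\in\Pi_K$, then $v$ is within a bounded distance of $K+L$, and so $K\in\mathcal K(B)$.
Hence $X^t$ is covered by the tubes
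$$\Omega_K=\{z:\ C^{-1}<|y_j(t\omega_G(z))|<C\ \text{ for all }j\},\qquad K\in\mathcal K(B).$$
On $\Omega_K$ the point $\Log(t\omega_G(z))$ stays within a distance, bounded independently of $t$, of the
point $p_K=K\cap(v+L)$. The distance from $p_K$ to the span of any facet of $K$ is at least $R$. So, as
$R\to\infty$, all $\nu_i(p_K)$ tend to $+\infty$, and so does the distance from $p_K$ to the other maximal
cones. Therefore the tubes are disjoint for large $R$, and $x(t\omega_G(z))\to0$ uniformly in $t$ and
$z\in\Omega_K$.

\smallskip
\textbf{(3)} Fix $K\in\mathcal K(B)$. Let $(0,a)$ run over the points of $\overline M\cap\{x=0\}$, and
let $m_a$ be their multiplicities. These points lie in $\Pi_K$. The map
$$z\mapsto y(t\omega_G(z))=\bigl(t(\mu_j)\,\e^{\langle z,\mu_j\rangle}\bigr)_j$$
is a covering of $(\C\setminus0)^n$. The preimage of $a$ is a shift $z_a(t)+\mathcal L_K$, continuous
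in $t$, of the lattice $\mathcal L_K=\{z:\langle z,\mu_j\rangle\in2\pi i\Z\text{ for all }j\}$.
For small $\varepsilon$, the $\varepsilon$-ball about any point of this preimage lies in $\Omega_K$ and
maps biholomorphically onto a neighborhood $U_a$ of $a$. This neighborhood depends neither on the point
nor on $t$, and the $U_a$ have disjoint closures.

Since $\overline M$ is closed, a point of $\overline M\cap\Pi_K$ with $x$ small enough has
$y\in\bigcup U_a$. By step (2), for large $R$ our balls therefore cover $X^t\cap\Omega_K$. The map
$t\omega_G$ sends each ball onto a graph $x=g(y)$ over $U_a$, with $g$ holomorphic and uniformly small.
By Rouch\'e's theorem on the analytic set $\overline M$ (see \cite[\S10]{Ch}), the system $x=g(y)$ has as
many solutions on $\overline M$ over $U_a$ as the system $x=0$, namely $m_a$. This proves the first assertion.

\smallskip
\textbf{(4)} The lattice $\mathcal L_K$ has density $(2\pi)^{-n}|\det(\mu_1,\dots,\mu_n)|$, and
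$\sum_am_a=m(K)$. Thus
$$(2\pi)^nd_n(X^t)=\sum_{K\in\mathcal K(B)}m(K)\,|\det(\mu_1,\dots,\mu_n)|.$$
The right side is formula \eqref{eqPull} for $\deg s_G^*\trop M$, with a generic $v\in B$. \qed

\subsection{Proof of Theorem \ref{thmShift}}
This is essentially the argument of \cite{K20}. If $P,Q$ are the models of $X,Y$, then
$\omega_G(z)P\cap Q$ is the model of $(z+X)\cap Y$. Take $f=\Phi\circ\omega_G$ with $\Phi$ from
[{\bf C}], and apply [{\bf2}]. Let $\mathfrak I$ consist of the hyperplanes
$\langle x,\lambda-\lambda'\rangle=0$, where $\lambda\ne\lambda'$ are exponents of $f$. If $R$ is large
and ${\rm Re}\,z\in B^R_{\mathfrak I}$, then one term of $f(z)$ exceeds in modulus the sum of the others.
So $f(z)\ne0$. \qed

\section{The tropical geometry used above}\label{secTrop}

Here we prove [{\bf1}]--[{\bf4}]; nothing from the earlier sections is used except definitions.
The properties themselves are known. Weights with values in exterior forms come from \cite{K03}, and
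the displacement rule from \cite{FS}. The formula in [{\bf4}] is the definition of \cite{AR}; for
rational fans it was compared with the displacement rule in \cite{Katz,Rau}. Reduction to the diagonal
is also standard \cite{AR,Est,JY}.

\subsection{Tropical varieties as cocycles}
Let $F$ be a collection of weights on the cones of codimension $k$ of $\Sigma$. A \emph{coorientation}
of such a cone $K$ is an orientation of $V/V_K$. Given one, the \emph{weight form}
$W(K)\in\bigwedge^kV^*$ is $w(K)$ times the unit volume form of $V/V_K$. Contract \eqref{eqBal} with the
volume form of $V/V_\tau$. It becomes $\sum_{K\supset\tau}W(K)=0$, where the cones are cooriented by an
oriented sphere about the origin of $V/V_\tau$. In terms of weight forms, nothing depends on the metric.

A \emph{simplex} is an affine map of an oriented simplex to $V$. Call it \emph{generic} for $\Sigma$ if,
for every $i$, its $i$-dimensional faces miss all cones of codimension $>i$. This is an open and dense
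condition on the vertices. A generic $k$-simplex $c$ meets a cone $K$ of codimension $k$ at most once,
transversally and in the interior, and then it coorients $K$. Put
$$F(c)=\sum_{K\cap c\ne\emptyset}W(K).$$
This function of $c$ is locally constant and extends to chains. Its values on a dense set of simplices
determine $F$.

The cones of codimension $k$ cut out a graph in a generic $(k+1)$-simplex $b$. Its inner vertices lie on
cones $\tau$ of codimension $k+1$, and its other vertices lie on $\partial b$. Cancelling the contributions
of the two ends of each edge gives $F(\partial b)=\sum_{\tau\cap b\ne\emptyset}\sum_{K\supset\tau}W(K)$. Hence
\begin{equation}\label{eqCocycle}
F\text{ satisfies \eqref{eqBal}}\iff F(\partial b)=0\text{ for all generic $(k+1)$-simplices $b$.}
\end{equation}
For example, the value of $D\varphi$ on a segment $[p,q]$ is $d_q\varphi-d_p\varphi$. So $D\varphi$
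satisfies \eqref{eqBal}.

\subsection{Pull backs}
Let $s\colon U\to V$ be linear, and let $\Sigma$ carry $F\in\cV^k(V)$. Call a cone $K\in\Sigma$
\emph{transversal} if $s(U)+V_K=V$. In this case $\codim s^{-1}K\ge\codim K$. If $K$ has codimension $k$
and is not transversal, then $s^*W(K)=0$.

Choose $v\in V$ outside all the proper subspaces $s(U)+V_K$. Then $v+s(U)$ meets only transversal cones.
The cones $s^{-1}K$ form a complete fan $\Sigma'$ in $U$. Define $s^*F$ by giving each $\tau\in\Sigma'$ of
codimension $k$ the form
\begin{equation}\label{eqPull}
W(\tau)=\sum s^*W(K),\qquad\codim K=k,\quad s(\tau)\subset K,\quad K\cap(v+s(U))\ne\emptyset .
\end{equation}
The coorientations are matched by the isomorphisms $U/U_\tau\to V/V_K$.

\begin{lemma}\label{lmPull}
Let $c$ be a $k$-simplex generic for $\Sigma'$. Then $(s^*F)(c)=s^*\bigl(F(c')\bigr)$ for every generic
simplex $c'$ sufficiently close to $s(c)$.
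\end{lemma}
\begin{proof}
First take $c'=s(c)+\varepsilon v$ with small $\varepsilon>0$. If a face of $c'$ meets a cone $K$, then
$K$ meets $v+s(U)$, so $K$ is transversal. By compactness, the corresponding face of $c$ meets $s^{-1}K$.
It follows that $c'$ is generic, and that every cone of codimension $k$ that it meets occurs in
\eqref{eqPull} for exactly one cone $\tau$ met by $c$. Conversely, suppose that $c$ meets $\tau$,
$s(\tau)\subset K$ and $v+s(q)\in K$. Then $c$ also meets $\tau+\varepsilon q$, so $c'$ meets
$s(\tau)+\varepsilon(v+s(q))\subset K$. This proves the formula for this $c'$.

Now let $c',c''$ be any two generic simplices near $s(c)$. Move them slightly so that the standard
triangulation of the prism between them is generic. By \eqref{eqCocycle}, $F(c')-F(c'')$ is, up to sign,
the value of $F$ on the lateral surface of the prism. This surface is close to $s(\partial c)$, which
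misses all transversal cones of codimension $k$. So only the other cones contribute, and $s^*$
annihilates their forms.
\end{proof}

The lemma shows that $s^*F$ does not depend on $v$ or $\Sigma$ and is linear in $F$. It is a tropical
variety by \eqref{eqCocycle}, since $(s^*F)(\partial b)=s^*(F(\partial b'))=0$ for $b'$ near $s(b)$.
Let $r$ be a linear map to $U$. Choose a generic $c'$ near $r(c)$, and then a generic $c''$ near $s(c')$.
As $c''$ is near $s(r(c))$, we get
$$(r^*s^*F)(c)=r^*\bigl((s^*F)(c')\bigr)=r^*s^*\bigl(F(c'')\bigr)=\bigl((s\circ r)^*F\bigr)(c).$$
Thus $(s\circ r)^*=r^*s^*$. Formula \eqref{eqPull} shows directly that $s^*F$ is the preimage of $F$ when
$s$ is surjective, and that $(s_1\times s_2)^*(F_1\times F_2)=s_1^*F_1\times s_2^*F_2$.

\subsection{Products}
Put $F_1\cdot F_2=\delta^*(F_1\times F_2)$, where $\delta$ is the diagonal map. If $\Sigma$ carries both
factors, then the preimage of $\Sigma\times\Sigma$ under $\delta$ is $\Sigma$, so $\Sigma$ carries the
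product. With a displacement vector $(v,0)$, formula \eqref{eqPull} reads
\begin{equation}\label{eqProd}
W(\tau)=\sum W_{F_1}(K_1)\wedge W_{F_2}(K_2),\qquad\tau\subset K_1\cap K_2,\quad K_1\cap(K_2+v)\ne\emptyset .
\end{equation}
This is the usual product. Comparing \eqref{eqPull} with \eqref{eqProd}, we see that for injective $s$
the variety $s^*F$ is the product of $F$ with the subspace $s(U)$, viewed in $U$. So our pull back and our
$X^{\trop}$ agree with those of \cite{K20}.

\begin{proof}[Proof of {\rm[{\bf1}]} and {\rm[{\bf2}]}]
Since $(s_1,s_2)=(s_1\times s_2)\circ\delta$, we have $(s_1,s_2)^*(F_1\times F_2)=s_1^*F_1\cdot s_2^*F_2$.
Since $(s,s)=\delta\circ s$, the map $s^*$ is multiplicative. The product is commutative because
exchanging the factors of $V\times V$ does not change $\delta$. Both bracketings of $F_1\cdot F_2\cdot F_3$
equal the pull back of $F_1\times F_2\times F_3$ under $x\mapsto(x,x,x)$. The space $V$ with weight $1$ is
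the unit, because $F\times V$ is the pull back of $F$ under the first projection. By Lemma~\ref{lmPull},
$s^*$ preserves the unit.
\end{proof}

\subsection{Corner loci}
\begin{proof}[Proof of {\rm[{\bf3}]}]
Let $p\in U$ be generic, and let $p'$ be a generic point near $s(p)$. The maximal cone $K$ containing $p'$
contains $s(p)$. So $s^{-1}K$ contains a neighborhood of $p$, and $s^*d_{p'}\varphi=d_p(\varphi\circ s)$.
Now apply Lemma~\ref{lmPull} to a segment.
\end{proof}

\begin{proof}[Proof of {\rm[{\bf4}]}]
By \eqref{eqBal}, subtracting a linear function from $\varphi$ changes neither side. So let $\varphi$
vanish on $\tau$. The cones containing $\tau$ project to a complete fan in $V_\tau^\perp$, and the linear
pieces of $\varphi$ on them define a piecewise linear function $\bar\varphi$ there. A cone $K\supset\tau$
of codimension $k$ projects to the ray through $u=u_{K/\tau}$, and $\bar\varphi(u)=\varphi_K(u)$.

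Let $\bar v$ be the projection of $v$. A wall $K_1\supset\tau$ meets $K+v$ exactly when its projection
meets the ray $\bar v+\R_{\ge0}u$, because the cone $K_1-K$ contains $V_\tau$. The pair $(K_1,K)$ then
contributes to \eqref{eqProd} the weight $w_F(K)$ times the jump, at that wall, of the derivative of
$\bar\varphi$ along the ray. This derivative starts at $d_{\bar v}\bar\varphi(u)$ and ends at
$\bar\varphi(u)$. Hence the weight of $\tau$ in $D\varphi\cdot F$ is
$$\sum_{K\supset\tau}w_F(K)\bigl(\varphi_K(u_{K/\tau})-d_{\bar v}\bar\varphi(u_{K/\tau})\bigr).$$
The subtracted terms add up to zero by \eqref{eqBal}.
\end{proof}

\end{document}
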